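\documentclass{amsart}
\usepackage{amssymb, url, hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\A}{{\mathbf{A}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\tbt}[4]{\begin{pmatrix}#1 & #2\\#3 & #4\end{pmatrix}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1 & #2\\#3 & #4\end{smallmatrix}\right)}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
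\newtheorem{example}{Example}

\title{On the type space of a newform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11F70. Secondary: 11F11, 11F67.}

\begin{document}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $f$ be a newform of weight $k\geq 2$ and level $Np^r$, where $p$ is a prime not dividing $N$. Suppose that no twist of $f$ has a smaller power of $p$ in its level, and that the local component $\pi_{f,p}$ is a supercuspidal representation of $G=\GL_2(\Q_p)$. Put $m=\floor{r/2}$. The translates of a modular eigensymbol of $f$ under $z\mapsto z+p^{-m}$ span a space $X_f$, called the type space. Loeffler and Weinstein showed that a maximal compact-mod-centre subgroup $K\subset G$ acts on $X_f$, and that
\[ \pi_{f,p}\cong\Ind_K^G X_f^\vee. \]
This is the theorem on which their algorithm for local components rests \cite[Thm.~4.4]{LW}; the full statement is Thm.~\ref{main} below.

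Their proof has a local and a global half. The local half uses the classification of supercuspidal representations by types \cite[\S 15]{BH}, the formula relating the level of a type to the conductor \cite{Henniart}, and Casselman's theorem on restriction to $\GL_2(\Z_p)$ \cite{CasselmanRestriction}. The global half passes to a disconnected Shimura curve and uses the automorphic decomposition of its cohomology. To return to the classical curve it has to exclude self-twists of $f$ by even characters, which is done with the density theorem for the vanishing Fourier coefficients of a form without complex multiplication. Since none of this is visible in the definition of $X_f$, one may ask for less.

\begin{problem}\label{problem}
Prove the theorem using only the basic theory of newforms and new vectors, and the duality between cusp forms and modular symbols.
\end{problem}

We solve Problem~\ref{problem} for all $k\geq 2$, all characters and all primes, including $p=2$. The two parities of $r$ are treated together, and forms with complex multiplication need no separate discussion. Let $W$ be the space of vectors in $\pi_{f,p}$ fixed by a certain congruence subgroup $U$, normal in $K$. The minimality of $r$ shows at once that $\dim W\leq\varphi(p^m)$ and that the translates of $W$ by $G/K$ are mutually orthogonal, so that $\pi_{f,p}$ is induced from $W$. The Petersson product gives a conjugate-linear map $\Psi$ from $W$ to modular symbols, whose image contains $X_f$. Finally, $e^{2\pi i/p^m}$ is an eigenvalue of the translation operator on $X_f$, because $a_1(f)=1$; and so are all its conjugates, because modular symbols are defined over $\Q$. Hence
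\[ \varphi(p^m)\leq\dim X_f\leq\dim\Psi(W)\leq\dim W\leq\varphi(p^m), \]
and the theorem follows. None of the results listed in the previous paragraph is used. The standard facts that we do quote are stated in \S\ref{cuspforms}, \S\ref{newvectors} and \S\ref{definitions}. The formulation of the theorem also presupposes a bound of Atkin and Li \cite[Thm.~4.3$'$]{AtkinLi} on the conductor of the character of $f$, and we include a proof of this as well.

Several of the ideas have earlier sources. That $W$ is the right space, and that a count of dimensions should finish the proof, we take from \cite[Thm.~3.6 and \S 4.6]{LW}. Reading eigenvectors of the diagonal torus as new vectors of twists is a familiar device; compare \cite{CasselmanRestriction, LanskyRaghuram}. The orthogonality argument is a version of the double coset computation by which induced representations are shown to be irreducible \cite{Mautner, Kutzko}, here carried out inside the given representation. Translation by a fraction was used by Shimura \cite{Shimura} to produce complex multiplications on factors of modular Jacobians, and our lower bound for $\dim X_f$ is in the same spirit.

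The existence of an inducing pair for $\pi_{f,p}$ is due to Kutzko \cite{Kutzko}. Weissman \cite{Weissman} has deduced it without classification from the Schneider--Stuhler theory of sheaves on the building; see also \cite{JohnsonWeissman}. For the position of the new vector in a given induced model, see \cite{Reeder, GirschKurinczuk}. These works concern the local side only, and we shall not need them. References to \cite{LW} follow the arXiv version. An erratum \cite{LWErratum} amends \S 4 of that paper; our proof uses no result from either.

\section{Basic Observations}

\subsection{Newforms and their local components}
\label{cuspforms}

For a function $h$ on the upper half plane and $\gamma=\stbt abcd\in\GL_2^+(\R)$, put
\[ (h|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z). \]
Let $f=\sum a_nq^n$, with $a_1=1$, be a newform of weight $k\geq2$, level $Np^r$ and character $\eps=\eps_N\eps_p$. Its ad\`elisation is the function $\phi_f$ on $\GL_2(\Q)\backslash\GL_2(\A_\Q)$ determined by
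\[ \phi_f(g_\infty\kappa)=\eps(d)^{-1}(f|g_\infty)(i) \]
for $g_\infty\in\GL_2^+(\R)$ and $\kappa=\stbt abcd\in\GL_2(\widehat\Z)$ with $c\equiv0\pmod{Np^r}$. The right translates of $\phi_f$ under $G$ span a space $V$, on which $G$ acts by the irreducible admissible representation $\pi=\pi_{f,p}$. The $L^2$ inner product on $V$ is $G$-invariant. The central character $\omega$ of $\pi$ is therefore unitary, and it restricts to $\eps_p^{-1}$ on $\Z_p^\times$. For all this see \cite[\S 3.6]{Bump} and \cite[\S 11]{DiamondIm}.

We write $gw$ for $\pi(g)w$, and we use the matrices
\[ n_+(x)=\tbt 1x01,\qquad n_-(y)=\tbt 10y1,\qquad \delta(a)=\tbt a001. \]

\subsection{New vectors}
\label{newvectors}

Let $K_0(p^s)\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo $p^s$. In a representation of $G$ with central character $\omega'$, say that a vector $w$ has \emph{level $p^s$} if
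\[ \tbt abcd w=\omega'(d)w\qquad\text{for all }\tbt abcd\in K_0(p^s). \]
(For $s=0$ this is to mean that $\GL_2(\Z_p)$ fixes $w$.)

\begin{theorem}[\cite{CasselmanAtkinLehner}; see also \cite{Schmidt}]
\label{newvector}
Let $\pi'$ be an infinite-dimensional irreducible admissible representation of $G$. There is a least $s\geq0$ for which $\pi'$ has a nonzero vector $w$ of level $p^s$, and for this $s$ the vector $w$ is unique up to scaling. If $\pi'$ is supercuspidal, then $s\geq2$ and $\sum_{i=0}^{p-1}n_+(i/p)w=0$.
\end{theorem}

One calls $s$ the \emph{conductor} of $\pi'$, and $w$ a \emph{new vector}. Since $f$ is a newform, $\pi$ has conductor $r$, and $v=\phi_f$ is a new vector. For $\pi$, the last sentence of the theorem is the familiar fact that supercuspidality forces $r\geq2$ and $a_p=0$.

\subsection{Twisting}

For the rest of the paper we assume that $\pi$ is supercuspidal and that $f$ is \emph{$p$-primitive}, that is, that $p^r$ divides the level of the newform attached to each twist of $f$. Characters of $\Z_p^\times$ come from Dirichlet characters, and unramified twists do not change the conductor. So the second assumption says that every twist $\pi\otimes(\chi\circ\det)$ has conductor at least $r$. Note that $m=\floor{r/2}\geq1$.

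For $s\geq1$, let $V_s\subset V$ be the space of vectors fixed by both $n_+(\Z_p)$ and $n_-(p^s\Z_p)$. It is stable under $\delta(\Z_p^\times)$, and is thus a direct sum of eigenspaces for this compact abelian group.

\begin{lemma}\label{primitive}
We have $V_{r-1}=0$, and each eigenspace of $\delta(\Z_p^\times)$ in $V_r$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $w\in V_s$ be an eigenvector with character $\chi$, and extend $\chi$ to $\Q_p^\times$. Any $g=\stbt abcd\in K_0(p^s)$ factors as
\[ g=d\cdot n_+(b/d)\,\delta(d^{-2}\det g)\,n_-(c/d), \]
so $\chi(\det g)^{-1}gw=(\omega\chi^{-2})(d)w$. Thus $w$ has level $p^s$ in $\pi\otimes(\chi^{-1}\circ\det)$. This representation has conductor at least $r$, so both claims follow from Thm.~\ref{newvector}.
\end{proof}

The next proposition is the bound of Atkin and Li mentioned in the introduction. A reader who is content to quote it, as is done in \cite{LW}, may skip the proof.

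\begin{prop}\label{central}
The character $\omega$ is trivial on $1+p^m\Z_p$.
\end{prop}

\begin{proof}
Let $p^e$ be the conductor of $\omega$, so that $e\leq r$, and suppose that $2e>r$. Then $e\geq2$, and there is a primitive $p$th root of unity $\xi$ with $\omega(1+ip^{e-1})=\xi^i$ for $i\in\Z$. Consider the identity
\[ n_-(y)n_+(x)=n_+(x)n_-(y)\tbt{1-xy}{-x^2y}{xy^2}{1+xy+x^2y^2}. \]
If $y\in p^{r-1}\Z_p$, $xy\in p^{e-1}\Z_p$ and $x^2y\in\Z_p$, then the last matrix lies in $K_0(p^r)$ and $x^2y^2\in p^e\Z_p$. For such $x$ and $y$ we therefore have
\begin{equation}\label{commute}
n_-(y)n_+(x)v=\omega(1+xy)\,n_+(x)n_-(y)v.
\end{equation}

If $e=r$, this shows that $n_+(i/p)v$ is an eigenvector of $n_-(p^r)$ with eigenvalue $\xi^i$. These vectors, for $0\leq i<p$, are then linearly independent, whereas their sum is zero by Thm.~\ref{newvector}.

If $e<r$, put $x=p^{e-r}$ and $y=p^{r-1}$. For $i\in\Z$, Eq.~\eqref{commute} gives
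\[ \sum_{j=0}^{p-1}n_-(jy)n_+(ix)v=n_+(ix)\sum_{j=0}^{p-1}\xi^{ij}n_-(jy)v. \]
It also shows that $n_-(p^r\Z_p)$ fixes $n_+(ix)v$, and that $n_+(\Z_p)$ fixes each $n_-(jy)v$. Hence the left side is fixed by $n_-(p^{r-1}\Z_p)$ and the right side by $n_+(\Z_p)$, so both lie in $V_{r-1}=0$. Thus $\sum_j\xi^{ij}n_-(jy)v=0$ for every $i$. Summing over $0\leq i<p$ gives $pv=0$, a contradiction.
\end{proof}

\section{Supercuspidal Representations}

\subsection{The compact-mod-centre subgroup}

Let $K$ be the normaliser in $G$ of the order
\[ A=\tbt{\Z_p}{p^{-m}\Z_p}{p^{r-m}\Z_p}{\Z_p}. \]
With $\beta=\delta(p^m)$, the group $\beta K\beta^{-1}$ is $\Q_p^\times\GL_2(\Z_p)$ if $r$ is even, and is the normaliser of the Iwahori subgroup $I=K_0(p)$ if $r$ is odd. So $K$ is a maximal compact-mod-centre subgroup. It contains $K_0(p^r)$, and it has the open normal subgroup
\[ U=1+p^mA=\tbt{1+p^m\Z_p}{\Z_p}{p^r\Z_p}{1+p^m\Z_p}. \]

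Let $M$ be the group of monomial matrices. Conjugating the Iwahori--Bruhat decomposition $G=IMI$ by $\beta$, we get $G=KMK$. Since $K$ contains the scalars, the group $\delta(\Z_p^\times)$ and the matrix $\stbt{0}{1}{-p^r}{0}$, it follows that
\begin{equation}\label{cartan}
G=\bigcup_{j\in\Z}K\delta(p^j)K.
\end{equation}

We write $\Ind$ for compact induction. As in \cite{LW}, the pair $(K,\tau)$ is called a \emph{cuspidal type} when $\tau$ is a finite-dimensional representation of $K$ and $\Ind_K^G\tau$ is irreducible and supercuspidal.

\subsection{The inducing subspace}

Let $W=V^U$. This space is stable under $K$, and it contains $v$ by Prop.~\ref{central}.

\begin{theorem}\label{local}
We have $\dim W\leq\varphi(p^m)$, where $\varphi$ is Euler's function, and $\pi\cong\Ind_K^GW$.
\end{theorem}

\begin{proof}
The space $W$ lies in $V_r$, and $\delta(\Z_p^\times)$ acts on it through $(\Z/p^m\Z)^\times$. So the bound follows from Lemma~\ref{primitive}.

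Let $E$ be the operator on $V$ which averages over the compact group $C=n_-(p^{r-1}\Z_p)$; it is self-adjoint. As $m\geq1$ we have $C\subset K$, and so
\[ EW\subset W^C\subset V_{r-1}=0. \]
On the other hand, for $j\geq1$ the space $\delta(p^j)W$ is fixed by $n_-(p^{r-j}\Z_p)\supset C$, so $E$ is the identity on it. Therefore $\delta(p^j)W\perp W$. Applying $\delta(p^{-j})$ gives $W\perp\delta(p^{-j})W$ as well, and Eq.~\eqref{cartan} now shows that $gW\perp W$ for every $g\notin K$.

The spaces $gW$, for $g\in G/K$, are thus mutually orthogonal. Their sum is nonzero and $G$-stable, so $V=\bigoplus_{g\in G/K}gW$. This says that $V=\Ind_K^GW$.
\end{proof}

\begin{rmk}
Smooth induction without a support condition gives the same representation. Indeed it gives the contragredient of $\Ind_K^GW^\vee$ \cite[\S 3.5]{BH}, and by unitarity $\Ind_K^GW^\vee\cong\Ind_K^G\overline W\cong\overline V\cong V^\vee$.
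\end{rmk}

\section{Modular symbols}

\subsection{Definitions}
\label{definitions}

Fix any subgroup $H_N\subset\ker\eps_N$ of $(\Z/N\Z)^\times$, and let
\[ \Delta=\left\{\gamma=\tbt abcd\in\GL_2(\Z[1/p])\ \middle|\ \det\gamma>0,\ c\equiv0\bmod N,\ (d\bmod N)\in H_N\right\}. \]
The closure of this group in $G$ contains $n_+(\Q_p)$, $n_-(\Q_p)$ and $\delta(p)$. Hence $\Delta$ is dense in $\{g\in G\mid\det g\in p^\Z\}$.

Let $\Gamma=\Delta\cap U$. This is the group $\Gamma_H(Np^r)$ of \cite{LW}: it consists of the matrices in $\Gamma_0(Np^r)$ with $(d\bmod N)\in H_N$ and $d\equiv1\pmod{p^m}$. By Prop.~\ref{central} we have $f\in S_k(\Gamma)$. The group $\Delta\cap K$ normalises $\Gamma$. It contains $t=n_+(p^{-m})$, and both it and $\Gamma$ are normalised by $J=\delta(-1)$.

Write $(h,h')$ for the Petersson product on $S_k(\Gamma)$, linear in $h$. The operators $h\mapsto h|\gamma$, for $\gamma\in\Delta\cap K$, are unitary. Let $\bS_k(\Gamma)=\bS_k(\Gamma,\Q)\otimes\C$ be the space of cuspidal modular symbols. The normaliser of $\Gamma$ in $\GL_2(\Q)$ acts on it on the left, with $\Gamma$ acting trivially. We multiply the usual action by $|\det|^{1-k/2}$, so that positive scalars act trivially. In what follows $T_n$ always denotes a Hecke operator with $(n,Np)=1$. We need three standard facts.
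\begin{enumerate}
\item[(a)] The operators $T_n$, $t$ and $J$ preserve $\bS_k(\Gamma,\Q)$, and $J$ commutes with the $T_n$. Integration gives a bilinear pairing $\langle h,\sigma\rangle$ of $S_k(\Gamma)$ with $\bS_k(\Gamma)$, satisfying $\langle T_nh,\sigma\rangle=\langle h,T_n\sigma\rangle$ and $\langle h|\gamma,\sigma\rangle=\langle h,\gamma\sigma\rangle$ for $\gamma\in\Delta\cap K$ \cite[Ch.~8]{Stein}.
\item[(b)] The map $\sigma\mapsto(\langle\,\cdot\,,\sigma\rangle,\langle\,\cdot\,,J\sigma\rangle)$ is an isomorphism from $\bS_k(\Gamma)$ to $S_k(\Gamma)^\vee\oplus S_k(\Gamma)^\vee$. This is the duality between $\bS_k(\Gamma)$ and $S_k(\Gamma)\oplus\overline{S_k(\Gamma)}$ \cite[\S 8.5]{Stein}, with the antiholomorphic forms written as $h(-\bar z)$.
\item[(c)] The $T_n$ are commuting normal operators on $S_k(\Gamma)$, and a newform of level $Np^r$ spans its joint eigenspace. For $s\in\Aut(\C)$, the series $s(f)=\sum s(a_n)q^n$ is a newform of the same weight and level as $f$, with character $s\circ\eps$ \cite[\S 6.3, \S 12.4]{DiamondIm}.
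\end{enumerate}

Fix a sign $\eta=\pm1$. An \emph{eigensymbol} for $f$ is a nonzero $\sigma_f\in\bS_k(\Gamma)$ with $T_n\sigma_f=a_n\sigma_f$ for all $n$ prime to $Np$, and $J\sigma_f=\eta\sigma_f$. By (c), the linear forms on $S_k(\Gamma)$ with Hecke eigenvalues $a_n$ are the multiples of $(\,\cdot\,,f)$. So by (a) and (b) an eigensymbol exists, is unique up to scaling, and may be normalised so that
\begin{equation}\label{eigensymbol}
\langle h,\sigma_f\rangle=(h,f),\qquad\langle h,J\sigma_f\rangle=\eta\cdot(h,f)\qquad(h\in S_k(\Gamma)).
\end{equation}

\subsection{The type space}

Let $\tilde S(K)=\{g\in K\mid\det g\in p^\Z\}$. For $\alpha\in\tilde S(K)$, the density of $\Delta$ provides an element $\gamma\in\Delta\cap\alpha U$, which is unique modulo $\Gamma$. Setting $\rho(\alpha)\sigma=\gamma\sigma$ therefore defines a representation $\rho$ of $\tilde S(K)$ on $\bS_k(\Gamma)$.

\begin{defn}
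The \emph{type space} $X_f$ is the span of the symbols $t^j\sigma_f$ for $j\in\Z$.
\end{defn}

\begin{theorem}[Loeffler--Weinstein]\label{main}
Suppose that the newform $f$, of weight $k\geq2$ and level $Np^r$, is $p$-primitive, and that $\pi_{f,p}$ is supercuspidal with central character $\omega$.
\begin{enumerate}
\item The type space $X_f$ is stable under $\rho(\tilde S(K))$.
\item The resulting representation of $\tilde S(K)$ on $X_f$ has exactly one extension $\rho_f$ to $K$ such that
\[ \rho_f(g)\sigma_f=\omega(d)^{-1}\sigma_f\qquad\text{for all }g=\tbt abcd\in K_0(p^r). \]
This extension has central character $\omega^{-1}$.
\item If $\tau=\rho_f^\vee$, then $(K,\tau)$ is a cuspidal type and $\Ind_K^G\tau\cong\pi_{f,p}$.
\end{enumerate}
\end{theorem}

\begin{rmk}
The two choices of $\eta$ give the plus and minus eigensymbols of \cite{LW}, where the theorem is stated for the former. Our $K$ is called $K'$ there. The statement in \cite{LW} is transported to $\beta K\beta^{-1}$, which does not change the induced representation; the formula in (2) is to be read in $K'$, as in \cite[Lemma~4.7]{LW}.
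\end{rmk}

We prove the theorem by bounding $\dim X_f$ from below and then mapping $W$ onto a space that contains $X_f$.

\subsection{A lower bound for the dimension}

\begin{prop}\label{lower}
We have $\dim X_f\geq\varphi(p^m)$.
\end{prop}

\begin{proof}
Let $P$ be the characteristic polynomial of $t$ on $X_f$, so that $P(t)\sigma_f=0$, and let $\zeta=e^{2\pi i/p^m}$. The orthogonal projection of $f$ to the $\zeta$-eigenspace of the unitary operator $h\mapsto h|t$ is
\[ f_1=p^{-m}\sum_{j\bmod p^m}\zeta^{-j}f|t^j=\sum_{n\equiv1\bmod p^m}a_nq^n, \]
which is nonzero because $a_1=1$. By (a) and Eq.~\eqref{eigensymbol},
\[ 0=\langle f_1,P(t)\sigma_f\rangle=P(\zeta)\langle f_1,\sigma_f\rangle=P(\zeta)(f_1,f)=P(\zeta)(f_1,f_1), \]
so $P(\zeta)=0$. This reasoning applies to any newform of level $Np^r$ in $S_k(\Gamma)$, and to any polynomial in $t$ which kills its eigensymbol.

Now let $s\in\Aut(\C)$ act on $\bS_k(\Gamma,\Q)\otimes\C$ through the second factor. It commutes with $T_n$, $t$ and $J$. So $s(\sigma_f)$ is an eigensymbol for the newform $s(f)$, which lies in $S_k(\Gamma)$ by (c), and it is killed by $s(P)(t)$. It follows that $s(P)(\zeta)=0$, that is, $P(s^{-1}(\zeta))=0$. As $s$ varies, $s^{-1}(\zeta)$ runs through all the primitive $p^m$th roots of unity. Hence $\dim X_f=\deg P\geq\varphi(p^m)$.
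\end{proof}

\subsection{From local vectors to modular symbols}

Every $w\in V$ is a function on $\GL_2(\A_\Q)$ which transforms on the right under $\R_{>0}\SO_2(\R)$ as $\phi_f$ does. So there is a unique function $F_w$ on the upper half plane with $w(g_\infty)=(F_w|g_\infty)(i)$ for all $g_\infty\in\GL_2^+(\R)$. It depends linearly on $w$, and $F_v=f$.

Let $\gamma\in\Delta$, and write $\gamma=\gamma_\infty\gamma_p\gamma'$ for its components at $\infty$, at $p$ and at the remaining places. As $H_N\subset\ker\eps_N$, right translation by $\gamma'$ fixes $\phi_f$, and hence fixes all of $V$. Therefore
\[ (\gamma_pw)(\gamma_\infty g_\infty)=w(\gamma_\infty g_\infty\gamma_p\gamma')=w(\gamma g_\infty)=w(g_\infty). \]
Writing $\gamma w$ for $\gamma_pw$ as before, we obtain
\begin{equation}\label{classical}
F_{\gamma w}=F_w|\gamma^{-1}\qquad(\gamma\in\Delta,\ w\in V).
\end{equation}
The density of $\Delta$ gives $G=\Delta K_0(p^r)$, so $V$ is spanned by the vectors $\gamma v$ with $\gamma\in\Delta$. Each $F_w$ is thus a linear combination of the cusp forms $f|\gamma^{-1}$. For $w\in W$ it is invariant under $\Gamma$ by Eq.~\eqref{classical}, so $F_w\in S_k(\Gamma)$.

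\begin{lemma}\label{map}
There is a conjugate-linear map $\Psi\colon W\to\bS_k(\Gamma)$ such that $\Psi(v)=\sigma_f$ and $\Psi(\alpha w)=\rho(\alpha)\Psi(w)$ for all $\alpha\in\tilde S(K)$ and $w\in W$.
\end{lemma}

\begin{proof}
The matrix $J$ lies in $K$, so it acts on $W$. Using (b), define $\Psi(w)$ by
\[ \langle h,\Psi(w)\rangle=(h,F_w),\qquad\langle h,J\Psi(w)\rangle=\eta\cdot(h,F_{Jw})\qquad(h\in S_k(\Gamma)). \]
Since $Jv=v$, Eq.~\eqref{eigensymbol} says that $\Psi(v)=\sigma_f$. Given $\alpha$, choose $\gamma\in\Delta\cap\alpha U$, and put $\gamma^*=J\gamma J\in\Delta\cap K$. By (a), unitarity and Eq.~\eqref{classical},
\begin{align*}
\langle h,\gamma\Psi(w)\rangle&=(h|\gamma,F_w)=(h,F_{\gamma w}),\\
\langle h,J\gamma\Psi(w)\rangle&=\langle h|\gamma^*,J\Psi(w)\rangle=\eta\cdot(h|\gamma^*,F_{Jw})=\eta\cdot(h,F_{J\gamma w}).
\end{align*}
Thus $\gamma\Psi(w)=\Psi(\gamma w)$. This is the required identity, because $\gamma w=\alpha w$.
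\end{proof}

\subsection{Proof of Thm.~\ref{main}}

By Lemma~\ref{map} we have $t^j\sigma_f=\Psi(t^jv)$, so $X_f\subset\Psi(W)$. Prop.~\ref{lower} and Thm.~\ref{local} give
\[ \varphi(p^m)\leq\dim X_f\leq\dim\Psi(W)\leq\dim W\leq\varphi(p^m). \]
Hence $\Psi$ is a bijection from $W$ to $X_f$, and part (1) follows from its equivariance.

Define $\rho_f(g)\Psi(w)=\Psi(gw)$ for $g\in K$. This is a linear representation of $K$ on $X_f$ extending $\rho$. Since $\Psi$ is conjugate-linear and $\bar\omega=\omega^{-1}$, it satisfies the formula in (2) and has central character $\omega^{-1}$. Conversely, in any extension satisfying that formula, $\delta(a)$ fixes $\sigma_f$ for $a\in\Z_p^\times$, and so acts by
\[ \rho(n_+(x))\sigma_f\longmapsto\rho(n_+(ax))\sigma_f\qquad(x\in p^{-m}\Z_p). \]
These symbols span $X_f$, and $K=\tilde S(K)\delta(\Z_p^\times)$, so the extension is unique. This proves (2).

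Finally, pair $w'\in W$ with $\Psi(w)\in X_f$ by taking the inner product of $w'$ and $w$ in $V$ (linear in $w'$). This pairing is bilinear, perfect and $K$-invariant. So $\tau\cong W$, and (3) follows from Thm.~\ref{local}. \qed

\section{An example}

\begin{example}
The newform of weight $2$ and level $27$, which is also treated in \cite[\S 6]{LW}, shows why both halves of the definition of $\Psi$ are needed. It is
\[ f=q\prod_{n\geq1}(1-q^{3n})^2(1-q^{9n})^2=q-2q^4-q^7+\dots, \]
and here $p=3$, $r=3$ and $m=1$. The space $W$ has basis $v$, $tv$. Only exponents congruent to $1$ modulo $3$ occur in $f$, so $f|t=\zeta f$ with $\zeta=e^{2\pi i/3}$. The map $w\mapsto F_w$ therefore sends $W$ onto the line $\C f$, and the translates of $f$ account for only half of $W$.

On the other hand $\pm\Gamma=\Gamma_0(27)$, and $X_0(27)$ has genus one, so $\bS_2(\Gamma,\Q)$ has dimension $2$. The rational operator $t$ on this space has the eigenvalue $\zeta$, and must then have the eigenvalue $\zeta^2$ too. By the proof of Prop.~\ref{lower} both occur in $X_f$. So $X_f=\bS_2(\Gamma)$, and $\pi_{f,3}$ is induced from the dual of $H_1(X_0(27),\C)$.
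\end{example}

\end{document}
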